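\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{Is a Threshold Enough?}\\
\textbf{A Short Proof for Collective Rationalizability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choice data pooled across people can violate a model that each person obeys. \citet{si} characterizes the binary choice probabilities that a heterogeneous population can generate under Simple Scalability, Moderate Utility, and Weak Utility, both by a finite list of generators and by a linear system. This paper gives a short proof of that theorem, for all three models, directly from their definitions. Rounding at a random threshold reduces the problem to rules whose probabilities are $0$, $\frac12$, or $1$, and explicit formulas approximate those rules within each model. The proof needs no representation theorem for stochastic transitivity and no polyhedral theory. The theorem concerns closures, and I also show that the exactly representable rules form the interior of the resulting polytope.
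\end{abstract}

\section{Introduction}

Experiments on random choice usually record a few decisions from each of many subjects. The observed frequencies are then averages of individual choice rules, and an average need not satisfy the model that its components satisfy. Which averages does a given model allow? The main theorem of \citet[Theorem 1]{si} answers this question for Simple Scalability, Moderate Utility, and Weak Utility. For each model, the \textit{collectively rationalizable} rules form a polytope. This polytope is generated by rules with values in $\{0,\frac12,1\}$, and membership in it amounts to feasibility of an explicit linear system.

Si's proof first describes everything that one individual can do. It invokes three representation theorems, which identify the models with strong, moderate, and weak stochastic transitivity \citep{luce,tversky,he}, and writes the closure of each model as a union of polytopes. It then finds the vertices of these polytopes by subdividing into simplices and counting independent binding constraints. Finally, it obtains the linear system from Balas's theorem on disjunctions.

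The point of this paper is that the complete description of individual behavior is unnecessary. The hard direction of a representation theorem builds a utility, a link function, and possibly a metric that reproduce an \textit{arbitrary} transitive rule \textit{exactly}. Once heterogeneity is allowed, it suffices to reproduce rules with \textit{three values}, and only \textit{approximately}. Two observations carry the proof.

First, suppose that a person draws a threshold uniformly from $[\frac12,1]$. She chooses $x$ over $y$ for sure if $\rho(x,y)$ exceeds the threshold, and tosses a coin on the pairs that this leaves undecided. Her average behavior is $\rho$. Moreover, rounding preserves weak inequalities between choice probabilities, and these are what define Si's polytopes.

Second, the rounded rules are limits of rules that can be written down. Under Moderate Utility, for instance, attach to each option the set consisting of itself and the options that it beats for sure. The size of this set serves as utility, and the size of the symmetric difference of two such sets serves as comparison difficulty.

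The resulting proof (Appendix \ref{app:main}) is one cycle of three implications and quotes no outside result. It covers all three models and any number of options. Si's statistical test is a separate result and is not treated here.

\paragraph{Related Literature.}
Theorem \ref{thm:main}, including its polytopes and its linear system, is due to \citet{si}, whose proof is the only earlier one I know. The devices that I use have precedents. Averaging over thresholds is the layer-cake decomposition, familiar for order polytopes \citep{stanley}, of which Si's polytopes are affine copies. \citet{roberts} and \citet{fishburn} relate stochastic transitivity to the binary relations obtained by thresholding; see also \citet{ok}. \citet{davis} study the polytopes generated by random orders of several kinds. The rescaling that links the polytopes to the linear system is the standard argument of \citet{balas}, written out here for bounded sets.

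On the side of the models, the implication from Moderate Utility to moderate transitivity is due to \citet{halff}, and I repeat its short proof. Representing a partial order by inclusion of lower sets is classical. The ratio that I form from these sets goes back to \citet{restle}. It is also the case of binary attributes in the $L_1$ model of \citet{shubatt}, who stress that the ratio is maximal under dominance. What I add is the use of these devices to bypass the representation theorems, and the description of the exactly representable set in Proposition \ref{prop:exact}.

Section \ref{sec:model} gives the definitions, the results, and an example. Section \ref{sec:conclusion} concludes. The proofs are in the Appendix.

\section{Random Choice and Random Thresholds}\label{sec:model}

\subsection{Three Models and Their Mixtures}

Let $Z$ be a set of $n\ge2$ options and let $m=\binom n2$. A \textit{choice rule} gives a probability $\rho(x,y)$ to each ordered pair of distinct options, with $\rho(x,y)+\rho(y,x)=1$. Fixing one orientation of each pair identifies the rule with a vector $\bm\rho\in[0,1]^m$.

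\begin{definition}[\textbf{Individual Models}]\label{def:models}
\
\begin{enumerate}[(i).]
\item Simple Scalability (SS) requires $\rho(x,y)=F(u(x),u(y))$ for some $u:Z\to\R$ and $F:\R^2\to(0,1)$, where $F(a,b)$ increases strictly in $a$, decreases strictly in $b$, and satisfies $F(a,b)+F(b,a)=1$.
\item Moderate Utility (MU) requires
\begin{equation}\label{eq:ratio}
\rho(x,y)=F(r(x,y)),\qquad r(x,y):=\frac{u(x)-u(y)}{c(x,y)},
\end{equation}
for some $u:Z\to\R$, some metric $c$ on $Z$, and some strictly increasing $F:\R\to[0,1]$ with $F(s)+F(-s)=1$.
\item Weak Utility (WU) is the same as MU, except that $c$ need not obey the triangle inequality.
\end{enumerate}
\end{definition}

For $M\in\{\mathrm{SS},\mathrm{MU},\mathrm{WU}\}$, write $S_M$ for the set of rules that satisfy model $M$.

\begin{definition}[\textbf{Collective Models}]
A rule has an exact collective $M$ representation if it lies in $\conv(S_M)$. It is collectively rationalizable by $M$ if it lies in the closure $Q_M$ of $\conv(S_M)$.
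\end{definition}

Taking closures is the convention under which \citet[Section 2.2.1 and Appendix A.3]{si} states and proves the theorem. Proposition \ref{prop:exact} shows that the convention cannot be dropped.

\subsection{Characterization by Cells and Thresholds}

The theorem is phrased in terms of the following polytopes, which I call cells.

\begin{definition}[\textbf{Cells}]\label{def:cells}
Fix a linear order $\succ$ on $Z$. Every cell for $\succ$ lies in the box
\begin{equation}\label{eq:box}
\tfrac12\le\rho(x,y)\le1\qquad\text{for all }x\succ y.
\end{equation}
\begin{enumerate}[(i).]
\item The WU cell is the whole box.
\item The SS cell is the part of the box where
\begin{equation}\label{eq:ss}
\rho(x,z)\ge\rho(x,y)\quad\text{and}\quad\rho(x,z)\ge\rho(y,z)\qquad\text{for all }x\succ y\succ z.
\end{equation}
\item Call a list $e_1,\dots,e_m$ of the pairs $(x,y)$ with $x\succ y$ admissible if, whenever $x\succ y\succ z$, the pair $(x,z)$ comes after at least one of $(x,y)$ and $(y,z)$. Each admissible list gives an MU cell, the part of the box where
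\begin{equation}\label{eq:mu}
\rho(e_1)\le\dots\le\rho(e_m).
\end{equation}
\end{enumerate}
\end{definition}

Let $C_k=\{\bm\rho:\bm A_k\bm\rho\le\bm b_k\}$, $k=1,\dots,K$, be the cells of model $M$ over all linear orders. Thus $K=n!$ for SS and WU, and $K=n!\,L$ for MU, where $L$ counts the admissible lists for one order. Let $P_M$ be the set of points of $\{0,\frac12,1\}^m$ that lie in some cell. Equivalently, $P_M$ consists of the vertices of the cells (Remark \ref{rem:vertices}).

\begin{theorem}[\textbf{Si's Characterization}]\label{thm:main}
Let $M\in\{\mathrm{SS},\mathrm{MU},\mathrm{WU}\}$ and $\bm\rho\in[0,1]^m$. The following statements are equivalent.
\begin{enumerate}[(i).]
\item $\bm\rho$ is collectively rationalizable by $M$.
\item $\bm\rho\in\conv(P_M)$.
\item There are vectors $\bm\rho_1,\dots,\bm\rho_K$ and weights $w_1,\dots,w_K\ge0$ summing to one such that
\begin{equation}\label{eq:system}
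\bm\rho=\sum_{k=1}^K\bm\rho_k,\qquad \bm0\le\bm\rho_k\le w_k\bm1,\qquad \bm A_k\bm\rho_k\le w_k\bm b_k\qquad(k=1,\dots,K).
\end{equation}
\end{enumerate}
\end{theorem}

The proof runs (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i). The first implication sorts the options by utility, the second rounds at a random threshold, and the third approximates each rounded rule within the model.

\begin{remark}\label{rem:vertices}
A point of $\{0,\frac12,1\}^m$ in a cell is a corner of the box \eqref{eq:box}, so it is a vertex of the cell. Step 2 of the proof writes every point of a cell as an average of such points of the same cell, so there are no other vertices. Hence Si's Lemma 1 comes out as a by-product.
\end{remark}

The next result, which the proof of Theorem \ref{thm:main} does not use, identifies what taking the closure adds.

\begin{proposition}[\textbf{Exact Collective Representations}]\label{prop:exact}
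For each of the three models, a rule has an exact collective $M$ representation if and only if it lies in the interior of $\conv(P_M)$ in $\R^m$.
\end{proposition}

\subsection{Example: Thresholds for Three Options}

Write $\bm\rho=(\rho(x_1,x_2),\rho(x_1,x_3),\rho(x_2,x_3))$. The snack example in \citet{si} has $\bm\rho=(0.84,0.61,0.58)$, which lies in an MU cell for $x_1\succ x_2\succ x_3$. As the threshold rises from $\frac12$ to $1$, the coordinates drop from $1$ to $\frac12$ one at a time:
\[
\bm\rho=0.16\,(1,1,1)+0.06\,(1,1,\tfrac12)+0.46\,(1,\tfrac12,\tfrac12)+0.32\,(\tfrac12,\tfrac12,\tfrac12).
\]
In the third rule, the only sure choice is $x_1$ over $x_2$. The sets attached to the options are therefore $\{x_1,x_2\}$, $\{x_2\}$, and $\{x_3\}$. They give utilities $(2,1,1)$, distances $(1,3,2)$, and ratios $(1,\frac13,0)$. A link function that stays near $\frac12$ on $[0,\frac13]$ and is near $1$ at $1$ turns these ratios into a rule close to $(1,\frac12,\frac12)$.

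\section{Conclusion}\label{sec:conclusion}

Under each of the three models, aggregate behavior is a mixture of limiting types who, on every pair, either choose with certainty or toss a coin. A random threshold finds the mixture, and a formula realizes each type as a limit of individual rules. These two facts give Si's characterization without any characterization of individual behavior.

\newpage
\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\textbf{\textit{Step 1: (i) $\Rightarrow$ (iii), by sorting.}}
The rules satisfying (iii) form a compact convex set, being the projection of a bounded set defined by weak linear inequalities. This set contains each cell $C_k$: take $w_k=1$, $\bm\rho_k=\bm\rho$, and all other variables zero. So it suffices to place each $\bm\rho\in S_M$ in a cell.

Let $\succ$ order the options by decreasing utility, with ties broken arbitrarily. The symmetry and monotonicity of $F$ give \eqref{eq:box} in all three models, and also \eqref{eq:ss} under SS. Under MU, take $x\succ y\succ z$ and put $s=\min\{r(x,y),r(y,z)\}\ge0$. Then
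\[
u(x)-u(z)\ge s\,c(x,y)+s\,c(y,z)\ge s\,c(x,z),
\]
so $\rho(x,z)\ge\min\{\rho(x,y),\rho(y,z)\}$. List the pairs by increasing $\rho$, and among ties put first the pairs with fewer options between their two members. This list is admissible and satisfies \eqref{eq:mu}.

\textbf{\textit{Step 2: (iii) $\Rightarrow$ (ii), by rounding.}}
In \eqref{eq:system}, $\bm\rho_k=\bm0$ if $w_k=0$, and $\bm\rho_k/w_k\in C_k$ otherwise. Thus $\bm\rho$ is an average of points of cells, and we may assume that $\bm\rho$ lies in a single cell, with order $\succ$. Draw $t$ uniformly from $[\frac12,1]$ and define a rule $\bm p_t$ by
\[
p_t(x,y)=\begin{cases}1&\text{if }\rho(x,y)>t,\\ \frac12&\text{otherwise,}\end{cases}\qquad\text{for }x\succ y.
\]
The same nondecreasing function is applied to all these probabilities, so the inequalities \eqref{eq:ss} or \eqref{eq:mu} are preserved. Hence $\bm p_t$ lies in the same cell, and so in the finite set $P_M$. For $x\succ y$,
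\[
\mathbb E\,p_t(x,y)=\tfrac12+\tfrac12\bigl(2\rho(x,y)-1\bigr)=\rho(x,y).
\]
Therefore $\bm\rho\in\conv(P_M)$.

\textbf{\textit{Step 3: (ii) $\Rightarrow$ (i), by explicit formulas.}}
Since $Q_M$ is closed and convex, it suffices to write each $\bm p\in P_M$ as a limit of rules in $S_M$. Let $\succ$ be the order of a cell containing $\bm p$. By \eqref{eq:box}, $p(x,y)=1$ implies $x\succ y$. Put $v(x)=|\{z:x\succ z\}|$ and $\Lambda(s)=1/(1+e^{-s})$.

For WU and MU, use the link functions $F_j(s)=\Lambda(j\,s^{2j+1})$, $j=1,2,\dots$, which meet Definition \ref{def:models}. As $j\to\infty$, we have $F_j(1)\to1$, and $F_j(s)\to\frac12$ for $|s|<1$. So we only need $u$ and $c$ whose ratio \eqref{eq:ratio} satisfies
\begin{equation}\label{eq:goal}
r(x,y)=1\ \text{ if }p(x,y)=1,\qquad |r(x,y)|<1\ \text{ if }p(x,y)=\tfrac12.
\end{equation}

\textit{Weak Utility.} Take $u=v$, $c(x,x)=0$, and $c(x,y)=c(y,x)=(v(x)-v(y))/p(x,y)$ for $x\succ y$. Then $r(x,y)=p(x,y)$ for $x\succ y$, which gives \eqref{eq:goal}.

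\textit{Moderate Utility.} If $p(x,y)=p(y,z)=1$, then $x\succ y\succ z$, so admissibility and \eqref{eq:mu} give $p(x,z)=1$. Hence the sets $D_x=\{x\}\cup\{z:p(x,z)=1\}$ satisfy, for $x\ne y$,
\[
D_x\supseteq D_y\iff p(x,y)=1.
\]
In particular they are distinct, so the Hamming distance $c(x,y)=|D_x\triangle D_y|$ is a metric on $Z$. With $u(x)=|D_x|$,
\[
r(x,y)=\frac{|D_x\setminus D_y|-|D_y\setminus D_x|}{|D_x\setminus D_y|+|D_y\setminus D_x|}.
\]
If $p(x,y)=1$, then $D_y\setminus D_x$ is empty. If $p(x,y)=\frac12$, then neither difference is empty. This gives \eqref{eq:goal}.

\textit{Simple Scalability.} Take $u=v$. For real $a,b$, put $g(a,b)=1$ if $a\ge v(x')$ and $b\le v(y')$ for some pair with $p(x',y')=1$, and put $g(a,b)=0$ otherwise. Then
\begin{equation}\label{eq:g}
g(v(x),v(y))=1\iff p(x,y)=1.
\end{equation}
For $\Leftarrow$, take $(x',y')=(x,y)$. For $\Rightarrow$, we have $x\succeq x'\succ y'\succeq y$, so \eqref{eq:ss} gives $p(x,y)\ge p(x,y')\ge p(x',y')=1$. Since $g$ is nondecreasing in its first argument and nonincreasing in its second, the functions
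\[
F_j(a,b)=\Lambda\bigl(j\,g(a,b)-j\,g(b,a)+(a-b)/j\bigr)
\]
meet Definition \ref{def:models}. By \eqref{eq:g}, $F_j(v(x),v(y))\to p(x,y)$ for every pair. \qed

\subsection{Proof of Proposition \ref{prop:exact}}

By Theorem \ref{thm:main}, $\conv(P_M)=Q_M$. A convex subset of $\R^m$ has the same interior as its closure \citep[Theorem 6.3]{rockafellar}, so the interior of $Q_M$ lies in $\conv(S_M)$. This interior is convex, so for the converse it suffices to show that it contains $S_M$.

First, $\bm h=\frac12\bm1$ is an interior point of $Q_M$. The deterministic rule of any linear order satisfies \eqref{eq:box}--\eqref{eq:mu}, so it lies in $P_M$. Given distinct $x$ and $y$, average the rules of the two orders
\[
x\succ y\succ z_1\succ\dots\succ z_{n-2}\qquad\text{and}\qquad z_{n-2}\succ\dots\succ z_1\succ x\succ y.
\]
The result chooses $x$ over $y$ for sure and equals $\frac12$ on every other pair. So $Q_M$ contains the $2m$ points obtained from $\bm h$ by changing one coordinate to $0$ or $1$, and their convex hull is a neighborhood of $\bm h$.

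Now let $\bm\rho\in S_M$. All its probabilities lie in $(0,1)$. Under SS this is part of the definition, and under MU and WU it holds because a strictly increasing $F:\R\to[0,1]$ attains neither endpoint. By Step 1, $\bm\rho$ lies in a cell. For small $\delta>0$, the point $\bm\rho'=\bm h+(1+\delta)(\bm\rho-\bm h)$ satisfies the inequalities of the same cell, so $\bm\rho'\in Q_M$. Thus $\bm\rho=(\bm\rho'+\delta\bm h)/(1+\delta)$ is an average of points of $Q_M$ with positive weight on an interior point, and it is therefore interior. \qed

\end{document}
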